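\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dett}{\operatorname{det}_2}

\title{Powers and Transition Probabilities of Quasi-Free States of CCR Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any two shifted quasifree states $\varphi,\psi$ over a presymplectic vector space of any dimension, we compute the amplitudes $\langle\varphi^s\psi^{1-s}\rangle$ for all $0<s<1$, the relative entropy, and Uhlmann's transition probability. The case $s=1/2$ is Yamagami's transition amplitude formula.
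\end{abstract}

\maketitle

\section*{Introduction}

Two states $\varphi$ and $\psi$ of an operator algebra can be compared through products of their powers. The amplitudes $\langle\varphi^s\psi^{1-s}\rangle$, $0<s<1$, generalize the traces $\tr(\rho_\varphi^s\rho_\psi^{1-s})$ of density matrices. They give the Petz--R\'enyi divergences and, as $s\to0$, Araki's relative entropy $D(\psi\|\varphi)$. The fidelity $\cF(\varphi,\psi)$, whose square is Uhlmann's transition probability \cite{U}, generalizes $\tr|\rho_\varphi^{1/2}\rho_\psi^{1/2}|$.

For quasifree states of CCR algebras, one of these quantities is known in full generality. S.~Yamagami \cite{Y1} proved that $\langle\varphi^{1/2}\psi^{1/2}\rangle$ is the Hellinger integral of two gaussian measures, and he extended this to shifted states in \cite{Y2}; see also \cite{MY}. The others have been computed under restrictions. For finitely many degrees of freedom, the amplitudes are in \cite{C,PL,SLW} and the fidelity is in \cite{MM,BBP}. For infinitely many, the relative entropy of two states with the \emph{same} covariance is computed in \cite{BCD}, and amplitudes of such pairs in free field theories in \cite{FS}. For the commutative case see \cite{Mi}. We know of no earlier formula for a general pair of covariances in infinite dimensions, apart from Yamagami's. Density operators need not exist there, and the determinants and traces in the finite-dimensional formulas diverge.

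In this paper the restrictions are removed. The presymplectic form may be degenerate, the space need not be separable, and the states need not be faithful or of type~I. Let $S,T$ be the covariance forms and let $\delta$ be the difference of the shifts. Theorem~\ref{amplitude} says exactly when the amplitudes vanish, and otherwise gives
\[
\langle\varphi^s\psi^{1-s}\rangle^2
=\frac{(\dett R)^s}{\dett W_s}
\exp\Bigl(-\int\kappa_s\,dm-(A_s+B_{1-s})^{-1}(\delta)\Bigr).
\]
Here $\dett$ is the Hilbert--Carleman determinant. The operators $R,W_s$, the forms $A_s,B_s$ and the finite measure $m$ on the unit square come from $S$ and $T$ by spectral calculus, and $\kappa_s$ is an elementary function. At $s=1/2$ we recover the main theorems of \cite{Y1,Y2}, which are not used in the proof. The limit $s\to0$ gives the relative entropy, with a necessary and sufficient condition for its finiteness (Theorem~\ref{entropy}).

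Uhlmann's transition probability is described by fermions. With
\[
P=\frac{S}{S+\overline T},\qquad Q=\frac{T}{S+\overline T},
\]
Theorem~\ref{uhlmann} states that
\[
\cF(\varphi,\psi)^2=\cF(\omega_P,\omega_Q)\,e^{-(S+\overline T)^{-1}(\delta)/2},
\]
where $\omega_P,\omega_Q$ are gauge-invariant quasifree states of a CAR algebra. Their fidelity is evaluated, in any dimension, as a geometric mean of Fredholm determinants (Theorem~\ref{car}).

As in \cite{Y1}, we exhaust the space by finite-dimensional subspaces. The finite-dimensional starting points are known, and the work lies in rewriting them so that they have limits. The limits are controlled by one Hilbert--Schmidt quantity which increases with the subspace (Lemma~\ref{approx}) and, for the fidelity, by a dimension-free matrix estimate (Appendix~A). R\'enyi divergences of order greater than one, and sandwiched ones other than the fidelity, are not treated.

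\section{Coherent States}

We write $\lambda'=1-\lambda$ for numbers and for operators; a prime never denotes a derivative. Throughout, $0<s<1$, $t=1-s$ and $e^{-\infty}=0$.

\subsection{Comparison of States}

Regard two states $\varphi,\psi$ of a unital C*-algebra $\mathcal A$ as normal states of $\pi(\mathcal A)''$, where $\pi$ is any representation in which both are normal. The quantities below do not depend on $\pi$. Let $\nu$ be the spectral measure of the relative modular operator $\Delta_{\varphi,\psi}$ in the vector $\psi^{1/2}$. It is a probability measure on $[0,\infty)$ with first moment at most $1$, and
\[
\langle\varphi^s\psi^{t}\rangle=\int x^s\,\nu(dx),\qquad
D(\psi\|\varphi)=-\int\log x\,\nu(dx).
\]
In particular $\langle\varphi^{1/2}\psi^{1/2}\rangle=(\varphi^{1/2}|\psi^{1/2})$, and the amplitudes vanish for all $s$ or for none. Since $(1-x^s)/s\uparrow-\log x$ as $s\downarrow0$,
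\begin{equation}\label{limitD}
D(\psi\|\varphi)=-\lim_{s\downarrow0}s^{-1}\log\langle\varphi^s\psi^{t}\rangle .
\end{equation}
The fidelity satisfies Alberti's formula \cite{Al}: $\cF(\varphi,\psi)^2=\inf\varphi(z)\psi(z^{-1})$, where $z$ runs over the positive invertible elements of $\mathcal A$.

\begin{Proposition}[\cite{H,Al}]\label{mart}~
\begin{enumerate}
\item Restrict $\varphi,\psi$ to an increasing net of unital C*-subalgebras with dense union. Then the amplitudes and the fidelity decrease, and the relative entropy increases, to their values on $\mathcal A$.
\item $\cF$ is weak* upper semicontinuous, and it does not decrease when both states are composed with a unital completely positive map.
\end{enumerate}
\end{Proposition}

For amplitudes and entropy this is \cite[Theorem~4.1]{H}, applied to $-x^s$ and $-\log x$. For $\cF$ it follows from Alberti's formula and the inequality $\Phi(z^{-1})\ge\Phi(z)^{-1}$ for unital completely positive $\Phi$.

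\subsection{Polarizations}

We follow the notation of \cite{Y1}. Let $\sigma$ be an alternating form on a real vector space $V$. The algebra $C^*(V,\sigma)$ is universally generated by unitaries $e^{ix}$, $x\in V$, with $e^{ix}e^{iy}=e^{-i\sigma(x,y)/2}e^{i(x+y)}$. Forms on $V^\C$ are conjugate-linear in the first variable. Put $\overline S(x,y)=\overline{S(x^*,y^*)}$ and $h(x,y)=i\sigma(x^*,y)$. A \textbf{polarization} is a positive form $S$ with $S-\overline S=h$. Together with a linear functional $\alpha:V\to\R$ it defines the \textbf{coherent} (shifted quasifree) state
\[
\varphi_{S,\alpha}(e^{ix})=e^{i\alpha(x)-S(x,x)/2}.
\]

If a form $A$ is bounded relative to a positive form $B$, then $B\backslash A$ is the operator on the Hilbert space of $B$ with $A(x,y)=B(x,(B\backslash A)y)$. Let $K_S$ be the Hilbert space of $(\ ,\ )_S=S+\overline S$, and let $\bS=(S+\overline S)\backslash S$. Then $0\le\bS\le1$, and complex conjugation carries $\bS$ to $\bS'$. For $f\in C[0,1]$ put $f[S](x,y)=(x,f(\bS)y)_S$.

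From now on $\varphi=\varphi_{S,\alpha}$, $\psi=\varphi_{T,\beta}$, $\delta=\alpha-\beta$ and
\[
G=S+\overline T=\overline S+T=\tfrac12(S+\overline S+T+\overline T).
\]
For a positive form $C=\overline C$ we write
\[
C^{-1}(\delta)=\sup_{x\in V}\bigl(2\delta(x)-C(x,x)\bigr)\in[0,\infty].
\]

If $x\in V$ and $G(x,x)=0$, then $x\in\ker\sigma$, and $e^{ix}$ acts in the two GNS representations as the scalars $e^{i\alpha(x)}$ and $e^{i\beta(x)}$. Suppose $\delta(x)\ne0$ for such an $x$. Then the states restrict to distinct characters over $\R x$, so the amplitudes and the fidelity vanish and the entropy is infinite. This agrees with our theorems, in which every term $C^{-1}(\delta)$ is then infinite. Otherwise we can replace $V$ by a complement of the null space of $G$, without changing the von Neumann algebra or the one-particle data. \emph{In the proofs we therefore assume that $G$ is non-degenerate.}

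Two positive forms are \textbf{equivalent} if each is at most a multiple of the other.

\begin{Lemma}[cf.~{\cite[\S4.1]{Y1}}]\label{inequivalent}
If $(\ ,\ )_S$ and $(\ ,\ )_T$ are not equivalent, all amplitudes vanish.
\end{Lemma}

\begin{proof}
Over a line $\R x$ the states are normal distributions, possibly degenerate. Their Hellinger integral and Proposition~\ref{mart} give
\[
\langle\varphi^{1/2}\psi^{1/2}\rangle^2\le\frac{2\|x\|_S\|x\|_T}{\|x\|_S^2+\|x\|_T^2},
\]
and the infimum over $x\neq0$ is zero.
\end{proof}

\section{Hilbert--Schmidt Approximations}

\subsection{Compressions}

Put
\[
w(\lambda,\mu)=\lambda\mu'+\lambda'\mu,\qquad
\Omega=[0,1]^2\setminus\{(0,0),(1,1)\}.
\]
Then $0\le w\le1$ on the square, and $w>0$ exactly on $\Omega$. This weight also underlies the Bures metric of gaussian states \cite{BBP}.

Consider a triple $(a,b,X)$, where $a,b$ are positive contractions on Hilbert spaces $H_1,H_2$ and $X:H_2\to H_1$ is bounded. Left multiplication by $a$ and right multiplication by $b$ are commuting self-adjoint operators on the space $\mathfrak H$ of Hilbert--Schmidt operators $H_2\to H_1$. If $X\in\mathfrak H$, let $m$ be their joint spectral measure in the vector $X$:
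\[
m(I\times J)=\|1_I(a)\,X\,1_J(b)\|_2^2 .
\]
For $k\in L^2(m)$, the joint functional calculus applied to $X$ gives $k\circ X\in\mathfrak H$, with $\|k\circ X\|_2^2=\int|k|^2dm$. This is the double operator integral of \cite{BS}. Set
\[
N=\int\frac{dm}{w}\in[0,\infty],\qquad\text{and}\quad N=\infty\ \text{ if }X\notin\mathfrak H .
\]
If $N<\infty$, then $m$ is carried by $\Omega$.

Let $E_i,F_i$ be increasing nets of finite rank projections on $H_1,H_2$ which converge strongly to $1$. The symbols $m_i$, $N_i$ and $k\circ X_i$ refer to the triple $(a_i,b_i,X_i)=(E_iaE_i,F_ibF_i,E_iXF_i)$.

\begin{Lemma}\label{approx}
We have $N_i\le N$ and $N_i\to N$. If $N<\infty$ and $k$ is continuous on $\Omega$, the following hold.
\begin{enumerate}
\item If $wk$ is bounded, then $\int k\,dm_i\to\int k\,dm$.
\item If $w|k|^2$ is bounded, then $\|k\circ X_i-k\circ X\|_2\to0$. The convergence is uniform for $k$ in a compact subset of $C([0,1]^2)$.
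\end{enumerate}
\end{Lemma}

\begin{proof}
If $X\notin\mathfrak H$, then $N_i\ge\|X_i\|_2^2\to\infty$. If $X\in\mathfrak H$, the spectral theorem gives
\[
N=\sup_{Z\in\mathfrak H}\Bigl(2\operatorname{Re}\tr(X^*Z)-\tr\bigl(Z^*(aZb'+a'Zb)\bigr)\Bigr).
\]
For $Z=E_iZF_i$, the expression is unchanged when $(a,b,X)$ is replaced by $(a_i,b_i,X_i)$. So $N_i$ is the supremum of the same continuous function over $E_i\mathfrak HF_i$. These subspaces increase and have dense union, whence $N_i\uparrow N$.

Let $N<\infty$. Since $a_i\to a$ and $b_i\to b$ strongly and $X_i\to X$ in $\mathfrak H$, assertion (2) holds for polynomials. By the bound $\|k\circ X_i\|_2\le\|k\|_\infty\|X\|_2$ it holds on $C([0,1]^2)$, uniformly on compact subsets. Taking inner products with $X_i$ gives (1) for these $k$.

Given $\epsilon>0$, choose a continuous function $0\le\chi\le1$ with compact support in $\Omega$ and $\int(1-\chi)w^{-1}dm<\epsilon$. Then
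\[
\int\frac{1-\chi}{w}\,dm_i=N_i-\int\frac{\chi}{w}\,dm_i\longrightarrow\int\frac{1-\chi}{w}\,dm<\epsilon .
\]
Both assertions follow on writing $k=\chi k+(1-\chi)k$.
\end{proof}

\subsection{Close Polarizations}

Suppose that $(\ ,\ )_S$ and $(\ ,\ )_T$ are equivalent. Then $K_S$ and $K_T$ are one topological vector space $K$, and
\[
R=(S+\overline S)\backslash(T+\overline T)
\]
is positive and boundedly invertible. We apply the above to the triple $(\bS,\bT,X)$, where $X=R-1$ is regarded as an operator \emph{from $K_T$ to $K_S$}. This defines $m$ and $N$ for the pair $(S,T)$.

\begin{Definition}
Polarizations $S$ and $T$ are \textbf{close} if $(\ ,\ )_S$ and $(\ ,\ )_T$ are equivalent and $N<\infty$.
\end{Definition}

Corollary~\ref{half} will identify this with the equivalence of polarizations in \cite[\S6]{Y1}, which is the quasi-equivalence condition of \cite{AY}.

For a finite-dimensional subspace $U\subset V$, a subscript $U$ marks objects built from the restrictions of $S,T,\alpha,\beta$ to $U$. Let $E_U,F_U$ be the orthogonal projections onto $U^\C$ in $K_S,K_T$. On $U^\C$ we have $\bS_U=E_U\bS$, $\bT_U=F_U\bT$ and $R_U=E_UR$. Hence the triple of the restricted pair is the compressed triple, with $X_U=(R_U-1)F_U$, and Lemma~\ref{approx} applies to the net of all $U$. Moreover, for continuous $f$,
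\begin{equation}\label{strong}
f(\bS_U)E_U\to f(\bS),\qquad f(\bT_U)F_U\to f(\bT)
\end{equation}
strongly and boundedly on $K$.

\subsection{Kernels}

Quotients below are extended by continuity. On $[0,1]$ define positive continuous functions, invariant under $\lambda\mapsto\lambda'$, by
\[
c_s(\lambda)=\lambda^s+\lambda'^s,\qquad
n_s(\lambda)=\frac{\lambda^s-\lambda'^s}{\lambda-\lambda'},\qquad
f_s=\frac{c_s}{n_s}.
\]
If $\lambda-\lambda'=\tanh\vartheta$, then $f_s=\tanh\vartheta/\tanh s\vartheta$, so $1\le f_s\le1/s$. Put
\[
A_s=\tfrac12f_s[S],\qquad B_s=\tfrac12f_s[T].
\]
Since $f_{1/2}=c_{1/2}^2$, the forms $A=A_{1/2}$ and $B=B_{1/2}$ are those of \cite{Y1}. When $R$ is defined, put
\begin{equation}\label{W}
\begin{aligned}
W_s&=\tfrac12\bigl(c_s(\bS)\,n_t(\bT)+n_s(\bS)\,R\,c_t(\bT)\bigr)\\
&=n_s(\bS)\,\bigl((S+\overline S)\backslash(A_s+B_t)\bigr)\,n_t(\bT).
\end{aligned}
\end{equation}
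The second expression shows that $W_s$ is boundedly invertible.

The function
\[
d_s(x,y)=\frac{sx+ty-x^sy^t}{(x-y)^2}\ge0
\]
is continuous on $[0,\infty)^2\setminus\{0\}$ and homogeneous of degree $-1$. On $\Omega$ define
\begin{align*}
\kappa_s(\lambda,\mu)&=\frac{2\lambda-1}{4}\bigl(d_s(\lambda',\mu')-d_s(\lambda,\mu)\bigr),\\
\gamma_s(\lambda,\mu)&=s+\frac{\lambda-\mu}{2}\bigl(d_s(\lambda',\mu')-d_s(\lambda,\mu)\bigr),\\
\eta(\lambda,\mu)&=\frac{c_{1/2}(\lambda)\,c_{1/2}(\mu)}{\sqrt{\lambda\mu'}+\sqrt{\lambda'\mu}} .
\end{align*}
Since $w\le\min(\lambda+\mu,\lambda'+\mu')$, the functions $wd_s(\lambda,\mu)$, $wd_s(\lambda',\mu')$ and $w\kappa_s$ are bounded. Also $\gamma_s$ is the mean of the values of $(x^sy^t-y)/(x-y)$ at $(\lambda,\mu)$ and $(\lambda',\mu')$, and $1\le c_{1/2}^2\le2$. Hence
\begin{equation}\label{bounds}
0\le\gamma_s\le1,\qquad \tfrac12\le w\eta^2\le4 .
\end{equation}

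\section{Finite-Dimensional Analysis}

In this section $n=\dim V<\infty$. In \S\S3.1--3.2, both $(\ ,\ )_S$ and $(\ ,\ )_T$ are non-degenerate.

\subsection{Powers of Density Operators}

For non-degenerate $\sigma$, the next formula is a rearrangement of the one in \cite{PL}. To include degenerate $\sigma$ we use the trace of \cite[\S3.1]{Y1}.

\begin{Proposition}\label{finite}
We have
\[
\langle\varphi^s\psi^t\rangle^2=\frac{(\det R)^s}{\det W_s}\,e^{-(A_s+B_t)^{-1}(\delta)}.
\]
\end{Proposition}

\begin{proof}
Fix a Lebesgue measure on $V$, and take determinants of forms in a basis of unit volume. Let $V_0=\ker\sigma$. The twisted regular representation generates $L^\infty(V_0^*)\overline\otimes\mathcal B(\mathcal H)$, where $\mathcal H$ is the Schr\"odinger space of $V/V_0$. Normalize its Plancherel trace $\tau$ so that
\begin{equation}\label{plancherel}
\tau(\rho_1\rho_2)=(2\pi)^{-n/2}\int_V\overline{\tau(\rho_1e^{ix})}\,\tau(\rho_2e^{ix})\,dx
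\end{equation}
for bounded positive $\rho_j$ of finite trace. We claim that $\varphi$ has a bounded density $\rho$, with
\begin{equation}\label{power}
\tau(\rho^se^{ix})=\Bigl(\frac{\det(S+\overline S)^{t}}{\det n_s(\bS)}\Bigr)^{1/2}e^{i\alpha(x)-A_s(x,x)/2}.
\end{equation}

The automorphism $e^{ix}\mapsto e^{i\alpha(x)}e^{ix}$ preserves $\tau$, so we may take $\alpha=0$. Multiplying the measure by $c$ multiplies both sides of \eqref{power} by $c^{-t}$, so we may use the measure of $(\ ,\ )_S$. Diagonalizing $\bS$ splits $V$ into lines and planes which are orthogonal for $\sigma$ and for $(\ ,\ )_S$. Everything factorizes accordingly.

On a line, $\bS=1/2$, $\tau=(2\pi)^{-1/2}\int dy$ and $\rho=\sqrt2e^{-y^2}$. Then \eqref{power} follows from $n_s(1/2)=s2^t$ and $f_s(1/2)=1/s$. On a plane where $\bS$ has eigenvalues $\lambda>\lambda'$, we have $\tau=(\lambda-\lambda')\operatorname{Tr}$, and the number operator $\mathcal N$ satisfies
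\[
\operatorname{Tr}(z^{\mathcal N}e^{ix})=\frac1{1-z}\exp\Bigl(-\frac{\lambda-\lambda'}4\,\frac{1+z}{1-z}\,\|x\|_S^2\Bigr),\qquad0\le z<1 .
\]
Hence $\rho=\lambda^{-1}(\lambda'/\lambda)^{\mathcal N}$, and the choice $z=(\lambda'/\lambda)^s$ gives \eqref{power}.

Inserting \eqref{power} and its analogue for $\psi$ in \eqref{plancherel}, we obtain
\[
\langle\varphi^s\psi^t\rangle^2=
\frac{\det(S+\overline S)^t\det(T+\overline T)^s}{\det n_s(\bS)\det n_t(\bT)\det(A_s+B_t)}\,e^{-(A_s+B_t)^{-1}(\delta)} .
\]
By \eqref{W} this is the assertion.
\end{proof}

For $s=1/2$ we have $n_s^{-2}=f_s$. With $\Gamma=A\backslash(B-A)$, the formula becomes
\begin{equation}\label{finitehalf}
\langle\varphi^{1/2}\psi^{1/2}\rangle^{4}
=\det\Bigl(1+\frac{\Gamma^2}{4(1+\Gamma)}\Bigr)^{-1}e^{-2(A+B)^{-1}(\delta)} .
\end{equation}

\subsection{Cancellation of First Order Terms}

The traces of $R-1$ and $W_s-1$ have no meaning in infinite dimensions. But $S$ and $T$ share the form $h$, and this makes the combination we need quadratic in $X$.

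\begin{Lemma}\label{entries}
The measure $m$ is carried by $\Omega$, and
\begin{enumerate}
\item $W_s-1=\gamma_s\circ X$,
\item $Rf_{1/2}(\bT)-f_{1/2}(\bS)=\eta\circ X$, so that $\Gamma=f_{1/2}(\bS)^{-1}(\eta\circ X)$,
\item $\tr(W_s-1)-s\tr(R-1)=\int\kappa_s\,dm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose orthonormal eigenbases $\bS\xi_j=\lambda_j\xi_j$ of $K_S$ and $\bT\zeta_l=\mu_l\zeta_l$ of $K_T$. For an operator $Z$ write $Z_{jl}=(\xi_j,Z\zeta_l)_S$. Then $m$ is the sum of the masses $|X_{jl}|^2$ at $(\lambda_j,\mu_l)$, and $(k\circ X)_{jl}=k(\lambda_j,\mu_l)X_{jl}$.

Fix $j,l$ and put $\lambda=\lambda_j$, $\mu=\mu_l$, $p=(\xi_j,\zeta_l)_S$ and $q=q_{jl}=(\xi_j,\zeta_l)_T$. Then $X_{jl}=q-p$. Computing $h(\xi_j,\zeta_l)$ in both inner products gives $(2\lambda-1)p=(2\mu-1)q$, that is,
\begin{equation}\label{key}
(\lambda-\mu)\,q=(\lambda-\tfrac12)\,X_{jl}.
\end{equation}
In particular $X_{jl}=0$ if $(\lambda,\mu)\notin\Omega$.

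By \eqref{W}, $2(W_s)_{jl}=c_s(\lambda)n_t(\mu)p+n_s(\lambda)c_t(\mu)q$. If $\lambda=\mu=1/2$, this gives $(W_s)_{jl}=tp+sq$, while $\gamma_s=s$ and $f_{1/2}=\eta=2$. So (1) and (2) hold for this entry.

Otherwise $p=z(\mu-\mu')$ and $q=z(\lambda-\lambda')$ for some $z\in\C$, and
\[
X_{jl}=2z(\lambda-\mu)=2z(\lambda\mu'-\lambda'\mu).
\]
Expanding the products, we find
\begin{align*}
(W_s)_{jl}-p&=z\bigl((\lambda^s\mu^t-\mu)-(\lambda'^s\mu'^t-\mu')\bigr),\\
f_{1/2}(\mu)q-f_{1/2}(\lambda)p&=2z\,c_{1/2}(\lambda)c_{1/2}(\mu)\bigl(\sqrt{\lambda\mu'}-\sqrt{\lambda'\mu}\bigr).
\end{align*}
These vanish off $\Omega$, and on $\Omega$ they equal $\gamma_sX_{jl}$ and $\eta X_{jl}$. This proves (1) and (2).

Finally, $\tr Z=\sum_l(\zeta_l,Z\zeta_l)_T=\sum_{j,l}\overline{q_{jl}}Z_{jl}$ for every $Z$. Apply this to $Z=(\gamma_s-s)\circ X$. By \eqref{key}, $(\gamma_s-s)\overline q=\kappa_s\overline{X_{jl}}$, which gives (3).
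\end{proof}

\subsection{From Bosons to Fermions}

For a positive contraction $P$ on a Hilbert space $H$, let $\omega_P$ be the gauge-invariant quasifree state of the CAR algebra over $H$ with $\omega_P(\mathsf a^*(y)\mathsf a(x))=(x|Py)$; see \cite{PS}. Its restriction to the CAR algebra of a subspace corresponds to the compression of $P$.

If $\dim H<\infty$ and $0<P<1$, the density of $\omega_P$ is $\det(P')\bigwedge(P/P')$. If also $0<Q<1$, put
\[
M_{P,Q}=(P^{-1}-1)(Q^{-1}-1),
\]
which is similar to a positive matrix. The identity $\operatorname{Tr}\bigwedge Z=\det(1+Z)$ gives the well-known formula (cf.~\cite{MZ})
\begin{equation}\label{carfinite}
\cF(\omega_P,\omega_Q)=\det(P'Q')^{1/2}\det(1+M_{P,Q}^{-1/2})=\det(PQ)^{1/2}\det(1+M_{P,Q}^{1/2}).
\end{equation}

\begin{Proposition}\label{bf}
With $P=G\backslash S$ and $Q=G\backslash T$, we have
\[
\cF(\varphi,\psi)^2=\cF(\omega_P,\omega_Q)\,e^{-G^{-1}(\delta)/2}.
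\]
\end{Proposition}

\begin{proof}
Note that $G\backslash\overline T=P'$, $G\backslash\overline S=Q'$ and $G\backslash h=P+Q-1=PQ-P'Q'$. In Steps 1 and 2 we assume that $S$ and $T$ are positive definite. Then
\[
M=(\bS^{-1}-1)(\bT^{-1}-1)=P^{-1}Q'Q^{-1}P'
\]
is similar to $M_{P,Q}$.

Step 1. Let $\sigma$ be non-degenerate. Put $J_1=(2\bS-1)^{-1}$, $J_2=(2\bT-1)^{-1}$ and $J=(J_1+J_2)^{-1}(1+J_2J_1)$. The matrix $J$ is similar to the matrix $W_{\rm aux}$ of \cite{BBP}. The main formula of that paper states that its eigenvalues are $\pm v_1,\dots,\pm v_{n/2}$ with $v_j\ge1$, and that
\[
\cF(\varphi,\psi)^2=|\det(G\backslash h)|^{1/2}\,e^{-G^{-1}(\delta)/2}\prod_j\Bigl(v_j+\sqrt{v_j^2-1}\Bigr).
\]
Since $J\pm1=(J_1+J_2)^{-1}(J_2\pm1)(J_1\pm1)$, the matrix $(J+1)^{-1}(J-1)$ is similar to $M$. So $M$ has the eigenvalues $z_j^{\pm1}$, where $z_j=(v_j-1)/(v_j+1)$, and the product above equals
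\[
\prod_j\frac{(1+\sqrt{z_j})^2}{1-z_j}=\frac{\det(1+M^{1/2})}{|\det(1-M)|^{1/2}} .
\]
As $|\det(G\backslash h)|=\det(PQ)\,|\det(1-M)|$, the assertion follows from \eqref{carfinite}.

Step 2. Let $\sigma$ be arbitrary. Let $\nu_\varphi$ be the gaussian measure on $V^*$ with characteristic function $\varphi(e^{ix})$. The Hellinger integral $\mathsf H$ satisfies
\[
\mathsf H(\nu_\varphi,\nu_\psi)^2=\frac{\det(S+\overline S)^{1/2}\det(T+\overline T)^{1/2}}{\det G}\,e^{-G^{-1}(\delta)/2}.
\]
By \eqref{carfinite}, the assertion is therefore equivalent to
\begin{equation}\label{wigner}
\cF(\varphi,\psi)^2=\Theta\,\mathsf H(\nu_\varphi,\nu_\psi)^2,\qquad
\Theta=\det(\bS\bT)^{1/2}\det(1+M^{1/2}).
\end{equation}
On $V_0^\C=(\ker\sigma)^\C$ we have $\bS=\bT=1/2$ and $M=1$. So $\Theta$ is unchanged when $\bS,\bT$ are replaced by the operators they induce on $(V/V_0)^\C$.

Choose a complement $V_1\cong V/V_0$. Let $E$ be the $(\ ,\ )_S$-orthogonal projection onto $V_0$, and let $\nu^0_\varphi$ be the marginal of $\nu_\varphi$ on $V_0^*$. For $y\in V_0^*$ define a coherent state over $V_1$ by
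\[
\varphi_y(e^{ix})=\exp\bigl(i\alpha(x)+i(y-\alpha)(Ex)-\tfrac12S(x-Ex,x-Ex)\bigr).
\]
Its ratio operator is the one induced by $\bS$, and
\[
\varphi(e^{i(x_0+x_1)})=\int e^{iy(x_0)}\varphi_y(e^{ix_1})\,\nu_\varphi^0(dy),\qquad x_0\in V_0,\ x_1\in V_1 .
\]
This identity is the central decomposition of $\varphi$ on $L^\infty(V_0^*)\overline\otimes\mathcal B(\mathcal H)$. It also says that the $\nu_{\varphi_y}$ are the conditional measures of $\nu_\varphi$. Decomposing $\psi$ in the same way, we get
\[
\cF(\varphi,\psi)=\int\cF(\varphi_y,\psi_y)\sqrt{\nu^0_\varphi\nu^0_\psi}(dy),\qquad
\mathsf H(\nu_\varphi,\nu_\psi)=\int\mathsf H(\nu_{\varphi_y},\nu_{\psi_y})\sqrt{\nu^0_\varphi\nu^0_\psi}(dy).
\]
By Step 1 the ratio of the integrands is $\Theta^{1/2}$, which proves \eqref{wigner}.

Step 3. In general, apply Step 2 to $S+\epsilon G$ and $T+\epsilon G$. The corresponding states are the compositions of $\varphi,\psi$ with the unital completely positive map $e^{ix}\mapsto e^{-\epsilon G(x,x)/2}e^{ix}$. They converge weak* to $\varphi,\psi$ as $\epsilon\to0$, so their fidelity tends to $\cF(\varphi,\psi)$ by Proposition~\ref{mart}(2). The right hand side of the assertion is continuous in $\epsilon$.
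\end{proof}

\section{Transition Amplitude Formula}

Now $V$ is arbitrary. For a Hilbert--Schmidt operator $Z$ with eigenvalues $z_j$, recall that $\dett(1+Z)=\prod_j(1+z_j)e^{-z_j}$. It is continuous for $\|\cdot\|_2$, it is non-zero when $1+Z$ is invertible, and it equals $1+O(\|Z\|_2^2)$ near $Z=0$; see \cite[Chapter~9]{Si}.

\subsection{Amplitudes}

\begin{Theorem}\label{amplitude}
Let $\varphi=\varphi_{S,\alpha}$ and $\psi=\varphi_{T,\beta}$ be coherent states over a presymplectic vector space, and let $0<s<1$. If $S$ and $T$ are not close, then $\langle\varphi^s\psi^{1-s}\rangle=0$. If they are close, then $R-1$ and $W_s-1$ are Hilbert--Schmidt, $\dett R$ and $\dett W_s$ are positive, $\kappa_s\in L^1(m)$, and
\[
\langle\varphi^s\psi^{1-s}\rangle^2
=\frac{(\dett R)^s}{\dett W_s}
\exp\Bigl(-\int\kappa_s\,dm-(A_s+B_{1-s})^{-1}(\alpha-\beta)\Bigr).
\]
In particular, the amplitude is non-zero if and only if $S,T$ are close and $\alpha-\beta$ is bounded for $\|\cdot\|_S$.
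\end{Theorem}

\begin{proof}
By Lemma~\ref{inequivalent} we may assume that the two inner products are equivalent. By Proposition~\ref{mart}, $\langle\varphi_U^s\psi_U^t\rangle\to\langle\varphi^s\psi^t\rangle$.

Step 1. Let $N=\infty$. The forms $A_U$, $B_U$, $(\ ,\ )_S$ and $(\ ,\ )_T$ are equivalent on $U^\C$, with constants independent of $U$. The operator $\Gamma_U$ is self-adjoint for $A_U$, and its eigenvalues lie in a fixed compact subset of $(-1,\infty)$. So Lemma~\ref{entries}(2) and \eqref{bounds} give constants $c_1,c_2>0$, independent of $U$, with
\[
\det\Bigl(1+\frac{\Gamma_U^2}{4(1+\Gamma_U)}\Bigr)\ge c_1\tr\Gamma_U^2\ge c_2\|\eta\circ X_U\|_2^2\ge\frac{c_2}2N_U .
\]
This tends to $\infty$ by Lemma~\ref{approx}. By \eqref{finitehalf} the amplitude vanishes for $s=1/2$, and hence for all $s$.

Step 2. Let $N<\infty$. By Proposition~\ref{finite} and Lemma~\ref{entries}(3), the asserted formula holds on every $U$, with positive determinants. We pass to the limit in each term.

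Lemma~\ref{approx} gives $\int\kappa_s\,dm_U\to\int\kappa_s\,dm$. It also gives, in Hilbert--Schmidt norm,
\[
(R_U-1)F_U\to R-1,\qquad (W_{s,U}-1)F_U=\gamma_s\circ X_U\to\gamma_s\circ X .
\]
By \eqref{strong} and \eqref{W}, the second net converges strongly to $W_s-1$. Thus $W_s-1=\gamma_s\circ X$ is Hilbert--Schmidt. For an operator $Z$ on $U^\C$, the operator $ZF_U$ on $K$ has the same non-zero eigenvalues, with multiplicities. Hence $\dett R_U\to\dett R$ and $\dett W_{s,U}\to\dett W_s$. The limits are non-negative, and they are non-zero because $R$ and $W_s$ are invertible.

Step 3. It remains to treat the shift. Let $C_U$ and $C$ represent $A_{s,U}+B_{t,U}$ and $A_s+B_t$ relative to $(\ ,\ )_S$. These operators are uniformly bounded and at least $1/2$. If $\delta$ is unbounded for $\|\cdot\|_S$, the shift terms on $U$ therefore tend to $\infty=(A_s+B_t)^{-1}(\delta)$. Otherwise $\delta=(v,\cdot)_S$ with $v\in K$. By \eqref{strong}, $C_UE_U+1-E_U\to C$ strongly. The inverses are uniformly bounded, so they converge strongly too. Hence
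\[
(A_{s,U}+B_{t,U})^{-1}(\delta_U)=(E_Uv,C_U^{-1}E_Uv)_S\longrightarrow(v,C^{-1}v)_S=(A_s+B_t)^{-1}(\delta).\qedhere
\]
\end{proof}

As in \cite{Y1}, call $A$ and $B$ \textbf{HS-equivalent} if they are equivalent and $\Gamma=A\backslash(B-A)$ is Hilbert--Schmidt.

\begin{Corollary}\label{half}
The polarizations $S,T$ are close if and only if $A,B$ are HS-equivalent, and then \eqref{finitehalf} holds. Consequently, as was proved in \cite{Y1,Y2},
\[
(\varphi_{S,\alpha}^{1/2}|\varphi_{T,\beta}^{1/2})=(\varphi_{A/2,\alpha}^{1/2}|\varphi_{B/2,\beta}^{1/2}),
\]
where the states on the right are taken over $(V,0)$.
\end{Corollary}

\begin{proof}
Both conditions imply that $(\ ,\ )_S$ and $(\ ,\ )_T$ are equivalent, so assume this. Put $Z=Rf_{1/2}(\bT)-f_{1/2}(\bS)=f_{1/2}(\bS)\Gamma$. By \eqref{strong}, $Z_UF_U\to Z$ strongly.

If $N<\infty$, Lemmas~\ref{approx} and \ref{entries}(2) show that this convergence holds in Hilbert--Schmidt norm, and so does $\Gamma_UF_U\to\Gamma$. The determinant in \eqref{finitehalf} equals $\dett(1+\Gamma/2)^2/\dett(1+\Gamma)$, so \eqref{finitehalf} passes to the limit.

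Conversely, the strong limit of Lemma~\ref{entries}(2) gives
\[
c_{1/2}(\bS)\,X\,c_{1/2}(\bT)=\bS^{1/2}Z\,\bT'^{1/2}+\bS'^{1/2}Z\,\bT^{1/2}.
\]
If $Z$ is Hilbert--Schmidt, then $X=\eta^{-1}\circ Z$, where $\eta^{-1}=0$ off $\Omega$. By \eqref{bounds}, $N\le2\|Z\|_2^2$.

Thus the amplitude for $s=1/2$ depends only on $(A,B,\delta)$. The polarizations $A/2,B/2$ of $(V,0)$ produce the same forms $A,B$.
\end{proof}

\begin{Remark}
No pair of gaussian measures can reproduce all orders in general. For distinct non-orthogonal pure states, the amplitude is a constant in $(0,1)$. The Hellinger integrals of order $s$ of two gaussian measures, which are equivalent or singular, either vanish or tend to $1$ as $s\to0$.
\end{Remark}

\subsection{Relative Entropy}

As $s\downarrow0$, the functions $d_s/s$ increase to
\[
d(x,y)=\frac{y\log(y/x)-y+x}{(x-y)^2}=\int_0^1\frac{(1-u)\,du}{(1-u)x+uy}\le\frac1x ,
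\]
with $d(0,y)=\infty$. On $\Omega$ put
\begin{align*}
\kappa(\lambda,\mu)&=\frac{2\lambda-1}4\bigl(d(\lambda',\mu')-d(\lambda,\mu)\bigr),\\
\theta(\lambda,\mu)&=d(\lambda,\mu)+d(\lambda',\mu')=\frac{\mu\log(\mu/\lambda)+\mu'\log(\mu'/\lambda')}{(\lambda-\mu)^2}.
\end{align*}
Use $d(x,y)\le1/x$, and treat $|\lambda-\frac12|\le\frac14$ and $|\lambda-\frac12|\ge\frac14$ separately. This gives
\begin{equation}\label{compare}
\theta/8-1\le\kappa\le\theta/4 .
\end{equation}
Let $L=\ell[S]$, where $\ell(\lambda)=(\lambda-\lambda')/(\log\lambda-\log\lambda')$. This is the logarithmic mean of $S$ and $\overline S$.

\begin{Theorem}\label{entropy}
If $S$ and $T$ are not close, then $D(\varphi_{T,\beta}\|\varphi_{S,\alpha})=\infty$. If they are close, then
\[
2D(\varphi_{T,\beta}\|\varphi_{S,\alpha})=\tr(R-1-\log R)+\int\kappa\,dm+L^{-1}(\alpha-\beta).
\]
The relative entropy is finite if and only if $S,T$ are close, $\int\theta\,dm<\infty$ and $L^{-1}(\alpha-\beta)<\infty$.
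\end{Theorem}

\begin{proof}
The first assertion follows from \eqref{limitD} and Theorem~\ref{amplitude}. Let $S,T$ be close. Then $\tr(R-1-\log R)=-\log\dett R$ is finite and non-negative, so the last assertion follows from the formula and \eqref{compare}.

Step 1. Suppose $\int\theta\,dm<\infty$. We insert Theorem~\ref{amplitude} in \eqref{limitD}. Since $|\kappa_s|/s\le\theta/4$, dominated convergence gives $s^{-1}\int\kappa_s\,dm\to\int\kappa\,dm$.

Next, $0\le\gamma_s\le\min\bigl(1,s(1+\theta/2)\bigr)$. So $\gamma_s^2/s$ is dominated by $1+\theta/2$ and tends to $0$ almost everywhere. Hence $\|W_s-1\|_2^2=\int\gamma_s^2\,dm=o(s)$, and $\log\dett W_s=o(s)$.

Finally, the inequality $1/y\le\coth y\le1+1/y$ for $y>0$ gives $\ell\le sf_s/2\le\ell+s/2$. So there is a constant $c$ such that
\[
L\le s(A_s+B_t)\le L+cs\,(\ ,\ )_S\qquad(s\le1/2).
\]
Exchanging two suprema shows that $(L+cs(\ ,\ )_S)^{-1}(\delta)\uparrow L^{-1}(\delta)$. Therefore $s^{-1}(A_s+B_t)^{-1}(\delta)\to L^{-1}(\delta)$, and the formula follows.

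Step 2. Suppose $\int\theta\,dm=\infty$ and $\dim V<\infty$. In the notation of Lemma~\ref{entries}, there is an entry $X_{jl}\ne0$ with $\lambda_j\in\{0,1\}$. By \eqref{key}, $\mu_l\ne\lambda_j$ and $q_{jl}\ne0$. Take $\xi=\xi_j$ if $\lambda_j=0$, and $\xi=\xi_j^*$ if $\lambda_j=1$. Then
\[
S(\xi,\xi)=0,\qquad T(\xi,\xi)\ge|\mu_l-\lambda_j|\,|q_{jl}|^2>0 .
\]
On the symplectic plane whose complexification is $\C\xi+\C\xi^*$, the state $\varphi$ is a shifted Fock state, hence pure, and $\psi$ differs from it. So $D(\psi\|\varphi)=\infty$. The formula is now proved for all finite-dimensional $V$.

Step 3. Suppose $\int\theta\,dm=\infty$, with $V$ arbitrary. Put $\theta_s=(d_s(\lambda,\mu)+d_s(\lambda',\mu'))/s$. By Proposition~\ref{mart}, the finite-dimensional case and \eqref{compare},
\[
2D(\psi\|\varphi)\ge2D(\psi_U\|\varphi_U)\ge\int(\theta_s/8-1)\,dm_U .
\]
Lemma~\ref{approx}(1) allows us to replace $m_U$ by $m$. As $s\downarrow0$ we have $\theta_s\uparrow\theta$, so $D(\psi\|\varphi)=\infty$, as the formula asserts.
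\end{proof}

\begin{Example}
If $S=T$, then $R=W_s=1$ and $m=0$, so only the shift terms remain. This is the situation of \cite{BCD,FS}. If $\sigma=0$, then $m$ is concentrated at $(1/2,1/2)$, where $\kappa_s=\kappa=0$, and $W_s=t+sR$. The two theorems then reduce to the classical formulas for gaussian measures.
\end{Example}

\section{Transition Probability Formula}

\subsection{CAR Algebras}

Let $P,Q$ be positive contractions on a Hilbert space $H$. For $u>0$ put $r_u(\lambda)=(\lambda^2+u^2\lambda'^2)^{1/2}$ and
\[
Y_u=u\,r_u(P)^{-1}(P-Q)\,r_u(Q)^{-1},\qquad
Z_u=r_u(P)^{-1}(PQ+u^2P'Q')\,r_u(Q)^{-1}.
\]
As with the dilations of \cite{PS}, the column
\begin{equation}\label{column}
\begin{pmatrix}Z_u\\Y_u\end{pmatrix}
=r_u(P)^{-1}\begin{pmatrix}P&uP'\\-uP'&P\end{pmatrix}\begin{pmatrix}Q\\uQ'\end{pmatrix}r_u(Q)^{-1}
\end{equation}
is a unitary times an isometry. So $Z_u^*Z_u+Y_u^*Y_u=1$. Define
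\[
g(u)=-\log\det(1-Y_u^*Y_u)\in[0,\infty],
\]
where the determinant is $0$ if $Y_u$ is not Hilbert--Schmidt.

\begin{Theorem}\label{car}
For positive contractions $P,Q$ on any Hilbert space,
\[
\cF(\omega_P,\omega_Q)=\exp\Bigl(\frac1{2\pi}\int_0^\infty\log\det(1-Y_u^*Y_u)\,\frac{du}{1+u^2}\Bigr).
\]
\end{Theorem}

\begin{proof}
Step 1. Let $\dim H<\infty$ and put $\chi_{P,Q}(u)=\det(PQ+u^2P'Q')$. If $0<P,Q<1$, this equals $\det(PQ)\det(1+u^2M_{P,Q})$. Recall that
\[
\int_0^\infty\frac{\log(1+xu^2)}{1+u^2}\,du=\pi\log(1+\sqrt x)\qquad(x\ge0).
\]
So \eqref{carfinite} becomes
\[
\log\cF(\omega_P,\omega_Q)=\frac1\pi\int_0^\infty\log\chi_{P,Q}(u)\,\frac{du}{1+u^2}.
\]
On polynomials of bounded degree with non-negative coefficients, this integral is a continuous function with values in $[-\infty,\infty)$. Hence the identity holds for all $0\le P,Q\le1$. Now $e^{-g}=|\det Z_u|^2=\chi_{P,Q}^2/(\chi_{P,P}\chi_{Q,Q})$, and the fidelity of a state with itself is $1$. This proves the theorem in finite dimensions.

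Step 2. For general $H$, apply Lemma~\ref{approx} to the triple $(P,Q,P-Q)$, with $E_i=F_i$ running over all finite rank projections. In the rest of the proof $m$ and $N$ refer to this triple, and $g_i,Y_{u,i}$ refer to the compressions. By Proposition~\ref{mart} and Step 1, we must show that
\begin{equation}\label{goal}
\int_0^\infty\frac{g_i(u)}{1+u^2}\,du\longrightarrow\int_0^\infty\frac{g(u)}{1+u^2}\,du .
\end{equation}
Put $k_u(\lambda,\mu)=u/(r_u(\lambda)r_u(\mu))$, so that $Y_{u,i}=k_u\circ X_i$. Partial fractions give
\begin{equation}\label{weight}
\int_0^\infty k_u(\lambda,\mu)^2\,\frac{du}{1+u^2}=\frac{\pi}{2w(\lambda,\mu)} .
\end{equation}
Since $g\ge\|Y_u\|_2^2$ and $g_i\ge\|Y_{u,i}\|_2^2$, the two integrals in \eqref{goal} are at least $\pi N_i/2$ and $\pi N/2$. This settles the case $N=\infty$.

Step 3. Let $N<\infty$. By Lemma~\ref{approx}(2), $Y_{u,i}\to Y_u$ in Hilbert--Schmidt norm, locally uniformly in $u\in(0,\infty)$. Hence $e^{-g_i}\to e^{-g}$ locally uniformly. By Lemma~\ref{matrix}, each of $g_i(u)$ and $g_i(1)$ exceeds the other by at most a locally bounded function of $u$ which is independent of $i$.

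If $g(1)=\infty$, it follows that $g_i\to\infty$ locally uniformly and $g\equiv\infty$, so \eqref{goal} holds. If $g(1)<\infty$, it follows that $g_i\to g$ locally uniformly, and only the two ends of the integral need attention.

For $0<\epsilon<1$, Lemma~\ref{matrix} and Fubini's theorem give
\[
\int_0^\epsilon g_i(u)\,du\le\epsilon g_i(1)+C_0\int k^\epsilon\,dm_i,\qquad
k^\epsilon=\int_0^1\min(1,\epsilon/u)\,k_u^2\,du .
\]
The function $k^\epsilon$ is continuous on $\Omega$, because $k_u^2\le2/\max(\lambda,\mu)^2$ for $u\le1$. By \eqref{weight}, $wk^\epsilon\le\pi$. So Lemma~\ref{approx}(1) yields
\[
\limsup_i\int_0^\epsilon g_i(u)\,du\le\epsilon g(1)+C_0\int k^\epsilon\,dm .
\]
The right hand side tends to $0$ with $\epsilon$, by dominated convergence. The end $u\to\infty$ reduces to this one, since the substitution $(P,Q,u)\mapsto(P',Q',1/u)$ changes only the sign of $Y_u$ and preserves $du/(1+u^2)$. This proves \eqref{goal}.
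\end{proof}

\subsection{CCR Algebras}

\begin{Theorem}\label{uhlmann}
Let $\varphi_{S,\alpha}$ and $\varphi_{T,\beta}$ be coherent states over a presymplectic vector space. On the Hilbert space of $G=S+\overline T$, put $P=G\backslash S$ and $Q=G\backslash T$. Then Uhlmann's transition probability is
\begin{align*}
\cF(\varphi_{S,\alpha},\varphi_{T,\beta})^2
&=\cF(\omega_P,\omega_Q)\,e^{-G^{-1}(\alpha-\beta)/2}\\
&=\exp\Bigl(\frac1{2\pi}\int_0^\infty\log\det(1-Y_u^*Y_u)\,\frac{du}{1+u^2}-\frac12G^{-1}(\alpha-\beta)\Bigr).
\end{align*}
\end{Theorem}

\begin{proof}
By Proposition~\ref{bf}, the first equality holds on each finite-dimensional $U\subset V$. The operators $P_U,Q_U$ are the compressions of $P,Q$ to $U^\C$. So $\omega_{P_U},\omega_{Q_U}$ are the restrictions of $\omega_P,\omega_Q$ to an increasing net of subalgebras with dense union. Apply Proposition~\ref{mart} on both sides, and note that $G_U^{-1}(\delta_U)\uparrow G^{-1}(\delta)$. The second equality is Theorem~\ref{car}.
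\end{proof}

\begin{Example}
For two thermal states of one mode with mean occupation numbers $a$ and $b$, we have $P=\operatorname{diag}(a+1,a)/(a+b+1)$ and $Q=\operatorname{diag}(b+1,b)/(a+b+1)$. The theorem gives the familiar value
\[
\cF(\varphi,\psi)=\frac{\sqrt{(a+1)(b+1)}+\sqrt{ab}}{a+b+1}.
\]
\end{Example}

\appendix

\section{A Dimension-Free Estimate}

The norm of $Y_u$ may approach $1$, so $g(u)$ is not bounded by a multiple of $\|Y_u\|_2^2$. Its derivative in $\log u$ is.

\begin{Lemma}\label{matrix}
There is an absolute constant $C_0$ such that, for positive contractions $P,Q$ on a finite-dimensional Hilbert space and $u_1,u_2>0$,
\[
g(u_1)\le g(u_2)+C_0\Bigl|\int_{u_1}^{u_2}\|Y_u\|_2^2\,\frac{du}u\Bigr| .
\]
\end{Lemma}

\begin{proof}
Since $e^{-g(u)}$ and $Y_u$ are continuous in $(P,Q,u)$, we may assume $0<P,Q<1$. It then suffices to prove $|u\dot g(u)|\le C_0\|Y_u\|_2^2$, where the dot is $d/du$. By \eqref{column}, replacing $P,Q$ by $P/(P+uP')$, $Q/(Q+uQ')$ turns $Y_v$ into $Y_{uv}$ for every $v$. So we may take $u=1$. Put $\Delta=\|P-Q\|_2^2$. As $1/2\le r_1^2\le1$, we have $\Delta\le\|Y_1\|_2^2\le4\Delta$.

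Suppose first that $\|P-Q\|\le1/4$, so that $\|Y_1\|\le1/2$. In eigenbases of $P$ and $Q$, the entries of $\dot Y_1$ are those of $Y_1$ multiplied by
\[
1-\frac{\lambda'^2}{r_1(\lambda)^2}-\frac{\mu'^2}{r_1(\mu)^2}\in[-1,1].
\]
Hence
\[
|\dot g(1)|=\bigl|2\operatorname{Re}\tr\bigl((1-Y_1^*Y_1)^{-1}Y_1^*\dot Y_1\bigr)\bigr|\le\tfrac83\|Y_1\|_2^2\le11\Delta .
\]

In general, let $E$ be the spectral projection of $P-Q$ for $[-1/4,1/4]$. The rank $j$ of $1-E$ is at most $16\Delta$. Put
\[
\widetilde P=EPE+\tfrac12(1-E),\qquad\widetilde Q=EQE+\tfrac12(1-E).
\]
The first case applies to this pair, and $\|\widetilde P-\widetilde Q\|_2^2\le\Delta$.

To compare the two pairs, differentiate $e^{-g}=\chi_{P,Q}^2/(\chi_{P,P}\chi_{Q,Q})$. This gives
\[
\dot g(1)=2\Phi(P,P)+2\Phi(Q,Q)-4\Phi(P,Q),
\]
where
\[
\Phi(P,Q)=\tr\frac{M_{P,Q}}{1+M_{P,Q}}=\int_0^\infty\#\{\text{eigenvalues of $M_{P,Q}$ above }x\}\,\frac{dx}{(1+x)^2}.
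\]
The difference $P-\widetilde P$ has rank at most $2j$, and so does $P^{-1}-\widetilde P^{-1}$. The same holds for $Q$. A product $ab$ of positive definite matrices has the same eigenvalues as $b^{1/2}ab^{1/2}$ and as $a^{1/2}ba^{1/2}$. By the min-max principle, a change of rank at most $2j$ in one factor changes the counting function by at most $2j$. So each $\Phi$ changes by at most $4j$ when $(P,Q)$ is replaced by $(\widetilde P,\widetilde Q)$. Therefore
\[
|\dot g(1)|\le11\Delta+32j\le523\,\|Y_1\|_2^2 .\qedhere
\]
\end{proof}

\end{document}
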